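# Points on a surface and planes: a short proof via convex chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharir and Solomon bounded the number of incidences between $n$ planes and $m$ points on an algebraic surface in $\mathbb R^3$. Their proof rests on the Sharir–Zahl theorem on cutting algebraic curves into pseudo-segments. We replace that theorem by an elementary fact, proved here in full: $n$ convex polygonal chains in distinct planes have only $O(n^{3/2})$ repeated edges. The resulting proof uses no polynomial partitioning, depth cycles, tangency bounds or recursion. It also removes the logarithmic factor from the bound.

## 1. Introduction

Throughout, put
$$B(m,n)=m^{2/3}n^{2/3}+m^{6/11}n^{9/11}+m+n .$$

Let $V\subset\mathbb R^3$ be a two-dimensional, irreducible, nonlinear variety of degree $D$. Thus $V$ is the zero set of an irreducible real polynomial $f$ of degree $D\ge2$. A point $p$ is an *apex* of $V$ if $V$ is a union of lines through $p$.

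Given a point set $P$ and a set of planes $H$, let $G(P,H)$ be the set of incident pairs. For a line $\ell$, put $P_\ell=P\cap\ell$ and $H_\ell=\{h\in H:\ell\subset h\}$.

**Theorem 1.** *Let $P$ be a set of $m$ points of $V$, none of them an apex, and let $H$ be a set of $n$ planes. Let $L$ be the set of lines contained in $V$ that meet $P$. Then*
$$G(P,H)=G_0\cup\bigcup_{\ell\in L}(P_\ell\times H_\ell),$$
*where*
$$|G_0|=O_D\big(B(m,n)\big),\qquad \sum_{\ell\in L}|P_\ell|\le D^2m,\qquad \sum_{\ell\in L}|H_\ell|\le Dn .$$
*Moreover, $V$ has at most one apex, and adding it to $P$ adds at most $n$ incidences.*

### Previous results

Sharir and Solomon [14] proved Theorem 1 with an extra factor $\log^\beta(m^3/n)$ on the term $m^{6/11}n^{9/11}$, where $\beta$ depends on $D$. Theorem 1 is their main theorem with $\beta=0$.

The difficult step in their proof is a theorem of Sharir and Zahl [15]: any $n$ plane algebraic curves of bounded degree, with no common components, can be cut into $O(n^{3/2}\operatorname{polylog}n)$ arcs, any two of which meet at most once. To prove it, one lifts the curves to space by their slopes, so that lenses become depth cycles. The cycles are eliminated by the recursive polynomial partitioning method of Aronov and Sharir. Tangent pairs require a separate theorem of Ellenberg, Solymosi and Zahl [5]. For general $V$, I know of no earlier proof that avoids this machinery.

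For circles in the plane, which correspond to sections of a paraboloid, there is a combinatorial and topological route [1, 4, 9, 17]. Sharir and Solomon use it for quadrics. Janzer, Janzer, Methuku and Tardos [7] removed the logarithm along this route, obtaining $O(B(m,n))$ for circles. Two very recent preprints [12, 13] refine the planar theory for circles and related families. I have seen only excerpts of them, and make no claim about the best exponents for such special families.

Aronov, Koltun and Sharir [3] studied convex or bounded-degree plane curves in space, no two in a common plane. They obtained the bound $O(m^{2/3}n^{2/3}+m^{4/7}n^{17/21}+m+n)$. We adopt their viewpoint.

### What is new

The crossing lemma needs only a simple graph, and this is easier to obtain than a family of pseudo-segments. We cut each plane section of $V$ into $O_D(1)$ convex arcs and join consecutive points of $P$ on each arc. It then suffices to bound the number of repeated edges among the resulting convex chains.

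The new observation is that four convex chains in distinct planes cannot share edges in a certain order of slopes (Lemma 3). The proof compares the heights of the four planes over a single point. A sum of squares (Lemma 2) turns this into the bound $O(n^{3/2})$. These two lemmas, both proved from first principles, replace the Sharir–Zahl theorem and everything behind it.

The rest follows the known outline: Székely's crossing argument [16], then a partition of dual space as in [1, 4, 14]. We use a simplicial partition in place of a cutting. This removes the four boundary cases and the separate case $m=O(n^{1/3})$ treated in [14].

### Tools

We use three textbook results.

**Bézout's theorem.** Two coprime real polynomials of degrees $a$ and $b$ in two variables have at most $ab$ common zeros. In three variables, their common zero set contains at most $ab$ lines.

**The crossing lemma** [2, 8]. If a simple graph with $m$ vertices and $e$ edges is drawn in the plane with $X$ crossings, then $e\le 4m+4(m^2X)^{1/3}$. A common interior point of several edges counts once for each pair of them.

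**The simplicial partition theorem** [10]. Let $2\le s<n$ be integers. Any $n$ points in $\mathbb R^3$ can be partitioned into groups of sizes in $[s,2s)$, each contained in a relatively open simplex, so that every plane crosses $O((n/s)^{2/3})$ of these simplices. The simplices may be unbounded or lower-dimensional. A plane *crosses* a simplex if it meets it without containing it.

The last result is a standard consequence of the cutting lemma used in [14].

## 2. A lemma on matrices

**Lemma 2.** *Let $M$ be a partially filled real $n\times n$ matrix whose entries are distinct within each row and within each column. Suppose there are no rows $i,j$ and columns $u,v$, in any order, with*
$$M_{iu}<M_{iv}<M_{jv}\qquad\text{and}\qquad M_{iu}<M_{ju}<M_{jv}. \tag{1}$$
*Then $M$ has at most $5n^{3/2}$ entries.*

Up to the constant, this is the bound of [7] for the edge-ordered four-cycle $C_4^{1243}$. Counting with signs goes back to [6, 9, 11], and the use of just two halves of each row is from [7]. The symmetric arrangement below avoids the regularization step and the use of Dilworth's theorem in [7].

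*Proof.* Let $d_i$ be the number of entries in row $i$. Then $R=\sum_i d_i(d_i-1)$ counts ordered pairs of distinct entries in a common row. Transposing if necessary, assume that there are at most $R$ such pairs in a common column.

Call the $\lfloor d_i/2\rfloor$ smallest entries of row $i$ *low*, and the others *high*. Split each column into a low column and a high column, holding its low and its high entries respectively. This creates no pattern (1), leaves $R$ unchanged, and creates no new pairs in a common column.

In the new matrix put
$$\rho_i(u,v)=\operatorname{sgn}(M_{iv}-M_{iu}),\qquad \kappa_u(i,j)=\operatorname{sgn}(M_{ju}-M_{iu}),$$
with value $0$ if an entry is missing. Expanding the squares gives
$$\sum_{u,v}\Big(\sum_i\rho_i(u,v)\Big)^2+\sum_{i,j}\Big(\sum_u\kappa_u(i,j)\Big)^2
=\sum_{i,j,u,v}\Big(\rho_i(u,v)\rho_j(u,v)+\kappa_u(i,j)\kappa_v(i,j)\Big). \tag{2}$$

On the right, the terms with $i=j$ or $u=v$ total at most $2R$. Any other term vanishes unless all four entries are present, and then both products are $\pm1$. They cannot both be $+1$: after swapping $i$ with $j$ and $u$ with $v$ as needed, that would be pattern (1). Hence (2) is at most $2R$.

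For a low column $u$ and a high column $v$, let $c_{uv}$ be the number of rows with entries in both. Each such row has $\rho_i(u,v)=1$. So $(u,v)$ and $(v,u)$ each contribute $c_{uv}^2$ to the left side of (2), and $\sum c_{uv}^2\le R$. On the other hand,
$$\sum c_{uv}=\sum_i\lfloor d_i/2\rfloor\lceil d_i/2\rceil\ge R/4 .$$
There are $n^2$ such pairs $(u,v)$. Cauchy–Schwarz therefore gives $(R/4)^2\le n^2R$, that is, $R\le16n^2$. Finally,
$$\Big(\sum_i d_i\Big)^2\le n\sum_i d_i^2\le n(R+n^2)\le17n^3. \qquad\square$$

## 3. Convex chains have few repeated edges

Let $\pi(x,y,z)=(x,y)$. We identify a nonvertical plane with the affine function $z=h(x,y)$ of which it is the graph. In the $xy$-plane, "above" and "below" refer to the $y$-direction.

A *convex chain* is a polygonal path in a nonvertical plane whose projection is the graph of a function of $x$, with slopes strictly increasing from edge to edge. The *slope* of an edge means the slope of its projection. We use the following immediate property.

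> $(*)$ In the projection of a convex chain, the midpoint of each edge lies strictly above the line spanned by any other edge.

**Lemma 3.** *Suppose that $n$ convex chains lie in distinct nonvertical planes $h_1,\dots,h_n$ and have $E$ edges in total. Then these edges include at least $E-10n^{3/2}$ distinct segments.*

*Proof.* For each segment, pair up its occurrences as an edge, leaving at most one unpaired. The unpaired edges are distinct segments. So it suffices to show that there are at most $5n^{3/2}$ pairs.

Consider a pair formed by chains $i$ and $u$. Let $y=\ell_{iu}(x)$ be the line spanned by the projection of their common edge. The nonzero affine function $h_i-h_u$ vanishes on this line. Name the two chains so that
$$h_i=h_u\ \text{ on }\ell_{iu},\qquad h_i<h_u\ \text{ below }\ell_{iu}, \tag{3}$$
and let $M_{iu}$ be the slope of $\ell_{iu}$.

Two chains share at most one edge, since a shared edge lies on the intersection line of their planes. So the partial matrix $M$ is well defined and has one entry for each pair. The entries of any row or column are slopes of different edges of one chain, so they are distinct. By Lemma 2, it remains to exclude pattern (1).

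Suppose (1) holds. The lines $\ell_{iu}$ and $\ell_{jv}$ have different slopes, so they meet at a point $q=(x_0,y_0)$. We claim that $q$ lies strictly below $\ell_{iv}$.

Let $x_1$ be the $x$-coordinate of the midpoint of the edge shared by chains $i$ and $v$. Applying $(*)$ to each of these two chains shows that both
$$\ell_{iv}-\ell_{iu}\qquad\text{and}\qquad\ell_{iv}-\ell_{jv}$$
are positive at $x_1$. By (1), the first function is increasing and the second is decreasing. So at least one of them is positive at $x_0$. There both equal $\ell_{iv}(x_0)-y_0$, which proves the claim.

The same argument, applied to the edge shared by chains $j$ and $u$, shows that $q$ lies strictly below $\ell_{ju}$. Now (3) gives
$$h_i(q)<h_v(q)=h_j(q)<h_u(q)=h_i(q),$$
a contradiction. $\square$

## 4. Incidences with convex arcs

A *convex arc* is a curve in a nonvertical plane whose projection is the graph of a strictly convex function on an open interval. A line meets a convex arc in at most two points.

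**Proposition 4.** *Let $P$ be a set of $m$ points in $\mathbb R^3$, and let $\Gamma$ be a set of $n\ge1$ convex arcs in distinct planes. Assume that*

* *(a) $\pi$ is injective on $P$, and $\pi(p)\in\pi(\gamma)$ implies $p\in\gamma$ for all $p\in P$ and $\gamma\in\Gamma$;*
* *(b) the projections of any two arcs have at most $K$ common points.*

*Then the number $I$ of incidences between $P$ and $\Gamma$ is $O_K(B(m,n))$.*

*Proof.* All implied constants depend only on $K$.

**Step 1: a first bound.** On each arc, join consecutive points of $P$ by segments. This gives at most $n$ convex chains with at least $I-n$ edges in total. By Lemma 3, the distinct segments form a simple graph on $P$ with at least $I-11n^{3/2}$ edges.

Draw this graph in the $xy$-plane, routing each edge along the projection of one arc that produced it. By (a), the vertices are distinct and no edge passes through a vertex. By (b), there are at most $Kn^2$ crossings. The crossing lemma gives
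$$I\le A\big(m^{2/3}n^{2/3}+m+n^{3/2}\big) \tag{4}$$
for a constant $A=A(K)\ge1$. Conditions (a) and (b) pass to subsets of $P$ and $\Gamma$, so (4) applies to those too.

**Step 2: grouping the arcs.** We apply (4) to groups of arcs small enough for its last term to be absorbed. Put
$$k=I/n,\qquad s=\big\lfloor (k/(6A))^2\big\rfloor .$$
If $s<2$, then $I=O(n)$. If $s\ge n$, then $An^{3/2}\le An\sqrt s\le I/6$, and (4) gives $I=O(m^{2/3}n^{2/3}+m)$. So assume $2\le s<n$. Then $k>8$ and $s=\Theta(k^2)$. Put $t=n/s$ and $\mu=mt^{-1/3}$.

Represent an arc in the plane $z=ax+by+c$ by the point $(a,b,c)$. The planes through a point $p$ correspond to a plane $p^*$ in this dual space. The partition theorem splits $\Gamma$ into at most $t$ groups $\Gamma_\sigma$, of sizes $n_\sigma\in[s,2s)$, with enclosing simplices $\Delta_\sigma$.

Let $P_\sigma$ be the set of $p\in P$ for which $p^*$ crosses $\Delta_\sigma$, and put $m_\sigma=|P_\sigma|$. Then
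$$\sum_\sigma m_\sigma=O(mt^{2/3})=O(t\mu),\qquad \sum_\sigma m_\sigma^{2/3}=O(t\mu^{2/3}), \tag{5}$$
where the second estimate follows from the first by Hölder's inequality.

Suppose $p\in P\setminus P_\sigma$ lies on an arc $\gamma\in\Gamma_\sigma$. Then $p^*$ meets $\Delta_\sigma$ without crossing it, so it contains $\Delta_\sigma$. Hence $p$ lies in the planes of all arcs of $\Gamma_\sigma$. There are at least two of these planes, so all such points $p$ are collinear, and $\gamma$ contains at most two of them. Applying (4) to each pair $(P_\sigma,\Gamma_\sigma)$ therefore gives
$$I\le 2n+A\sum_\sigma\big(m_\sigma^{2/3}n_\sigma^{2/3}+m_\sigma+n_\sigma^{3/2}\big).$$

Here $2n\le I/4$ and $A\sum n_\sigma^{3/2}\le An\sqrt{2s}\le I/4$. Absorbing these terms and using (5), we get
$$kst=I=O\big(t\mu^{2/3}s^{2/3}+t\mu\big),\qquad\text{so}\qquad k^3=O\big(\mu^{2/3}k^{4/3}+\mu\big).$$
Whichever term dominates, $k^{5/2}=O(\mu)$. Since $\mu^3=m^3s/n=O(m^3k^2/n)$, it follows that $k^{11/2}=O(m^3/n)$. Thus $I=kn=O(m^{6/11}n^{9/11})$. $\square$

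## 5. From convex arcs to the surface

The surface plays no role in the main count, which holds for any plane curves in distinct planes.

**Proposition 5.** *Let $P$ be a set of $m$ points and $H$ a set of $n$ planes in $\mathbb R^3$. For each $h\in H$, let $C_h\subset h$ be the zero set of a polynomial $g_h$ on $h$ that is irreducible over $\mathbb R$ and has degree between $2$ and $D$. Then*
$$\sum_{h\in H}|P\cap C_h|=O_D\big(B(m,n)\big).$$

*Proof.* By Bézout's theorem, each $C_h$ meets each line in at most $D$ points.

**Coordinates.** For each infinite $C_h$ and each other plane $h'\in H$, choose a point of $C_h\setminus h'$. Let $P^+$ consist of these points together with $P$. Choose the $z$-axis parallel to no plane of $H$, and to no line joining a point of $P^+$ to another point of $P^+\cup\bigcup_h C_h$. This excludes only a set of directions of dimension at most one.

Now $\pi$ is injective on $P^+$ and creates no new incidences between $P^+$ and the curves. In particular, distinct infinite curves have distinct projections. Their polynomials $g_h$, written in the coordinates $x,y$, are therefore coprime. So their projections have at most $D^2$ common points.

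After a generic rotation about the $z$-axis and multiplication by constants, every $g_h$ is also monic in $y$.

**Cutting into arcs.** Fix $g=g_h$, let $Z=\pi(C_h)$, and put
$$w=g_{xx}g_y^2-2g_{xy}g_xg_y+g_{yy}g_x^2 .$$
Near a point where $g_y\ne0$, the curve $Z$ is a graph $y=\varphi(x)$ with $\varphi''=-w/g_y^3$.

Let $S$ be the set of points of $Z$ where $g_yw=0$. We claim that $|S|\le4D^2$. Note that $g$ and $g_y$ are coprime. If $g_y$ vanishes on all of $Z$, then $|Z|\le D^2$ by Bézout's theorem. Otherwise $g$ does not divide $w$, because $Z$ contains no segment. Then $g$ is coprime to $g_yw$, which has degree at most $4D$, and Bézout's theorem gives the claim.

Delete from $Z$ the at most $4D^3$ points that share an $x$-coordinate with a point of $S$. Over each remaining open interval of the $x$-axis, the real roots of $g(x,\cdot)$ are simple. They are also locally bounded, since $g$ is monic in $y$. By the implicit function theorem they form at most $D$ smooth graphs over that interval. On each graph $\varphi''$ never vanishes, so it is strictly convex or strictly concave.

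**Counting.** The deleted points account for $O_D(n)$ incidences in total. Sort the remaining arcs of the curves $C_h$ into $O_D(1)$ families, so that each family has at most one arc from each plane and is either all convex or all concave. Our choice of coordinates gives (a) and (b) with $K=D^2$. Apply Proposition 4 to each family, first reflecting $y\mapsto-y$ if it is concave. $\square$

**Proof of Theorem 1.** Since $f$ is irreducible and nonlinear, $V$ contains no plane. So for each $h\in H$, the restriction $f|_h$ is a nonzero polynomial of degree at most $D$. Its linear factors correspond exactly to the lines in $V\cap h$. There are at most $D$ of these, so $\sum_\ell|H_\ell|\le Dn$.

Let $G_0$ consist of the incidences $(p,h)$ that belong to no $P_\ell\times H_\ell$ with $\ell\in L$. For such a pair, $p$ is a zero of a nonlinear irreducible factor of $f|_h$. Each $f|_h$ has at most $D$ such factors. Thus at most $D$ applications of Proposition 5 give $|G_0|=O_D(B(m,n))$.

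Next fix $p\in P$. Put $F(v)=f(p+v)$, and let $F_D$ be its homogeneous part of degree $D$. Since $p$ is not an apex, $F$ is not homogeneous. Being irreducible of degree $D$, it is therefore coprime to $F_D$. If $F$ vanishes on a line through the origin, then so does $F_D$. By Bézout's theorem, at most $D^2$ lines of $V$ pass through $p$. Hence $\sum_\ell|P_\ell|\le D^2m$.

Finally, suppose that $p\ne q$ are both apexes. Take $r\in V$ off the line $pq$. Then $V$ contains the line $pr$, and hence every line joining $q$ to a point of $pr$. These lines are dense in the plane $pqr$, so $V$ contains that plane, a contradiction. Thus there is at most one apex, and it lies on at most $n$ planes of $H$. $\square$
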